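\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pp}{\operatorname{pp}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}

\begin{document}
\title[The complexity threshold for pure point spectrum]{The complexity threshold for pure point spectrum of one-dimensional quasicrystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Damanik and Lenz proved that a uniformly recurrent aperiodic potential with $n+O(1)$ factors of length $n$ always yields purely singular continuous spectrum. They asked at which complexity pure point spectrum sets in. We show that it sets in immediately. For every function $g$ tending to infinity, we construct a uniformly recurrent binary sequence with at most $n+g(n)$ factors of length $n$ whose Schr\"odinger operator has pure point spectrum at every nonzero coupling, and more generally after every aperiodic substitution. Mixed spectral type occurs at the same complexity. In the other direction, a minimal subshift with $\limsup p(n)/n<3/2$ carries eigenvalues on at most five orbits.
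\end{abstract}

\maketitle

\noindent
2020 AMS Subject Classification: 81Q10, 47B36, 37B10\\
Key words: Schr\"odinger operators, factor complexity, pure point spectrum, mixed spectral type

\section{Introduction}

We consider discrete Schr\"odinger operators
\begin{equation}\label{oper}
(H_V\phi)(n)=\phi(n+1)+\phi(n-1)+V(n)\phi(n)
\end{equation}
in $\ell^2(\Z)$ whose potential takes finitely many values. The question is how the spectral type is constrained by the number $p(n)$ of different words of length $n$ in $V$. Three cases are classical. Periodic potentials have bounded $p$ and absolutely continuous spectrum. Sturmian potentials have $p(n)=n+1$ and singular continuous spectrum \cite{bist,dkl}. Independent, identically distributed potentials almost surely have exponential $p$ and pure point spectrum \cite{ckm}.

Damanik and Lenz \cite{dl} discussed these facts under the principle that faster growth of $p$ should go with more singular spectrum. They proved that the spectrum is purely singular continuous for every quasi-Sturmian potential, that is, for every uniformly recurrent aperiodic $V$ with $p(n)=n+O(1)$. They also pointed to two gaps in the picture. It was not known where, in terms of complexity, singular continuous spectrum gives way to pure point spectrum. And all the models that were understood had pure spectral type. (Some recurrence has to be assumed here, since a single impurity has $p(n)=n+1$ and produces an eigenvalue.)

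Later work on minimal subshifts of low complexity has concentrated on excluding eigenvalues, for all, almost all, or generic elements. The main tools are repetitions \cite{g} and palindromes \cite{dgr,hks}. We refer to \cite{d} for a survey, to Hetzel and Pavlov \cite{hp} for recent almost sure results on codings of rotations, and to \cite{eg} for a class of non-minimal systems. These results leave open how far beyond $n+O(1)$ the theorem of \cite{dl} remains true.

Our purpose is to show that it cannot be extended to any larger complexity class:
\begin{equation*}
\mbox{\emph{Pure point spectrum occurs as soon as $p(n)-n$ is allowed to be unbounded.}}
\end{equation*}
The excess $p(n)-n$ may grow as slowly as we please, and one sequence works for all nonzero coupling constants, however small. At the same complexity we also obtain eigenvalues coexisting with singular continuous spectrum. Finally, we show what survives of the theorem of \cite{dl}: if $\limsup p(n)/n<3/2$, then at most five orbits in the hull carry eigenvalues.

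The potentials are limits of periodic potentials with one defect. The passage from one approximant to the next is the heart of the paper. We show that the old eigenvalues survive it with almost all of their spectral weight. We also show that it converts absolutely continuous weight into new eigenvalues, at a rate comparable to the reflection coefficient of the defect. We have no lower bound for these reflection coefficients. However, the same rate controls how much the spectral density can concentrate. So any weight that is never converted stays absolutely continuous in the limit, and this is forbidden by Remling's deterministic version \cite{r} of Kotani's theorem \cite{k}.

Several ingredients have a history. Averaging over the phases gained along long periodic stretches goes back to Pearson's work on sparse potentials \cite{p}, where it produces singular continuous spectrum. Sequences with $p(n)/n\to1$, built from two long gaps of nearly equal length, appear in the work of Creutz and Pavlov \cite{cp}. Their structure theorem is also the starting point for our result on five orbits. The involution attached to a pair of unimodular matrices is classical; see \cite{go}. Repetitions and reflections were recently combined by Liu \cite{l} to exclude eigenvalues of smooth quasi-periodic operators.

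Section~\ref{models} describes the models and states the results. Section~\ref{defect} treats periodic potentials with a defect, and Section~\ref{central} analyzes one step of the construction. Sections~\ref{point}, \ref{mixed} and~\ref{absence} prove the three theorems. The combinatorial arguments are collected in the appendix.

\section{Models and Results}\label{models}

A \emph{factor} of a two-sided sequence $\omega$ is a finite subword, and $p_\omega(n)$ denotes the number of factors of length $n$. By the theorem of Morse and Hedlund, $p_\omega$ is strictly increasing unless $\omega$ is periodic. The sequence is \emph{uniformly recurrent} if each factor occurs with bounded gaps. Its orbit closure under the shift, or \emph{hull}, is then a minimal subshift, and all elements of the hull have the same factors.

A \emph{substitution} $S$ on $\{0,1\}$ assigns nonempty words $S(0)$, $S(1)$ to the two letters and acts on words and sequences by concatenation. It is \emph{aperiodic} if $S(01)\ne S(10)$, and \emph{real} if the letters of $S(0)$ and $S(1)$ are real numbers. If $\omega$ is Sturmian, then by \cite{dl} the operator $H_{S(\omega)}$ has purely singular continuous spectrum for every real aperiodic $S$. Our main result gives a sequence with the opposite property.

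\begin{theorem}\label{main}
Let $g:\N\to\N=\{1,2,\dots\}$ tend to infinity. There is a uniformly recurrent sequence $\omega\in\{0,1\}^\Z$ with
\begin{equation}\label{compl}
n+1\le p_\omega(n)\le n+g(n)\quad\mbox{for all }n\in\N
\end{equation}
such that $H_{S(\omega)}$ has pure point spectrum for every real aperiodic substitution $S$. In particular, $H_{\lambda\omega}$ has pure point spectrum for every real $\lambda\ne0$.
\end{theorem}

This locates the transition exactly.

\begin{coro}
For nondecreasing $g:\N\to\N$, let $\mathcal V_g$ be the set of uniformly recurrent, non-periodic potentials with $p_V(n)\le n+g(n)$ for all $n$. The following are equivalent:
\begin{itemize}
\item[(i)] $g$ is bounded.
\item[(ii)] $H_V$ has purely singular continuous spectrum for every $V\in\mathcal V_g$.
\item[(iii)] There is no $V\in\mathcal V_g$ for which $H_V$ has pure point spectrum.
\end{itemize}
\end{coro}

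\begin{proof}
If $g$ is bounded and $V\in\mathcal V_g$, the nondecreasing function $p_V(n)-n$ is eventually constant. Thus (ii) follows from \cite[Theorem~1]{dl}. Clearly (ii) implies (iii), and (iii) implies (i) by Theorem~\ref{main}.
\end{proof}

Our second result concerns purity of the spectral type.

\begin{theorem}\label{mix}
Let $g:\N\to\N$ tend to infinity and let $\lambda\ne0$. There is a uniformly recurrent $\omega\in\{0,1\}^\Z$ satisfying \eqref{compl} such that $H_{\lambda\omega}$ has both an eigenvalue and nonempty singular continuous spectrum.
\end{theorem}

The third shows that, at low complexity, such sequences are necessarily rare in their hulls.

\begin{theorem}\label{five}
Let $\Omega$ be an infinite minimal subshift over a finite alphabet $\mathcal A$ with $\limsup p(n)/n<3/2$. There is a union $\Omega_0$ of at most five orbits such that $H_{f\circ\omega}$ has purely singular continuous spectrum for every $\omega\in\Omega\setminus\Omega_0$ and every injective $f:\mathcal A\to\R$.
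\end{theorem}

\noindent\textit{Remark.} If $g(n)=o(n)$, the hull in Theorem~\ref{main} therefore contains a dense orbit with pure point spectrum, while all but finitely many orbits have purely singular continuous spectrum. One may also ask for the transition of the \emph{almost sure} spectral type. Theorem~\ref{five} shows that it does not occur below slope $3/2$. We do not determine it here.

\medskip

We now describe the sequences in Theorems~\ref{main} and~\ref{mix}. Given words $v,u$ and integers $d\ge1$, $l\ge d+3$, put
\begin{equation}\label{step}
m=2l-d,\qquad v'=v^l\,u\,v^m\,u\,v^l,\qquad u'=v^l\,u\,v^l.
\end{equation}
We regard $v^\infty uv^\infty=\cdots vvuvv\cdots$ as a periodic sequence with defect $u$. The step \eqref{step} replaces it by
\begin{equation}\label{picture}
(v')^\infty u'(v')^\infty=\cdots u\,v^{2l}\,u\,v^m\,u\,v^{2l}\,\underline{u}\,v^{2l}\,u\,v^m\,u\,v^{2l}\,u\cdots,
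\end{equation}
where the underlined copy of $u$ stays in place.

Start from $v_0=0$ and $u_0=1$, with $u_0$ at site $0$. Given parameters $(d_k,l_k)_{k\ge0}$, define $m_k$, $v_{k+1}$ and $u_{k+1}$ by applying \eqref{step} to $v_k,u_k$. The sequences $\omega_k=v_k^\infty u_kv_k^\infty$ converge to a sequence $\omega$, which agrees with $\omega_k$ on the central copy of $u_{k+1}$. The following is proved in the appendix.

\begin{prop}\label{comb}
{\rm (a)} For every real aperiodic $S$, the sequence $S(\omega)$ is uniformly recurrent and not periodic.

{\rm (b)} Let $g:\N\to\N$. Then \eqref{compl} holds provided that, for every $k\ge0$,
\begin{equation}\label{slow}
g(n)\ge d_k|v_k|+|u_k|\quad\mbox{whenever }n>m_k|v_k|.
\end{equation}
\end{prop}

If $g\to\infty$, then \eqref{slow} holds once $l_k$ is large in terms of $d_k$ and the earlier parameters. So we are free to choose $d_k$ first and then take $l_k$ as large as the spectral analysis requires.

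We will use Remling's theorem \cite[Theorem~1.1]{r}: a half-line Schr\"odinger operator whose potential takes finitely many values and is not eventually periodic has no absolutely continuous spectrum. Applied to both half-lines, it gives the following.

\begin{prop}[Remling]\label{remling}
If $V$ takes finitely many values, is uniformly recurrent and is not periodic, then $H_V$ has no absolutely continuous spectrum.
\end{prop}

\section{Periodic Potentials with a Defect}\label{defect}

In this section we compute the spectral measure of the potential $v^\infty uv^\infty$. For a real word $w=w_1\dots w_n$, let
$$
M_E(w)=\begin{pmatrix}E-w_n&-1\\1&0\end{pmatrix}\cdots\begin{pmatrix}E-w_1&-1\\1&0\end{pmatrix}.
$$
The \emph{vector} of a solution of $H_V\phi=E\phi$ at the cut between sites $n$ and $n+1$ is $(\phi(n+1),\phi(n))^T$. Thus $M_E(w)$ carries the vector at the left end of an occurrence of $w$ to the vector at its right end. By the \emph{spectral measure} of $H_V$ we mean the average of the spectral measures of $\delta_0$ and $\delta_1$. It is a probability measure and determines the spectral type.

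For $A,B\in\mathrm{SL}(2,\R)$, put
$$
C=AB-BA,\qquad I(A,B)=-\det C.
$$
This is four times the Fricke--Vogt invariant of \cite{dl}. The matrices $C$, $CA$, $CB$ have trace zero, so each is the negative of its adjugate. Hence
\begin{equation}\label{commut}
C^2=I(A,B)\mathbf 1,\qquad CA=A^{-1}C,\qquad CB=B^{-1}C.
\end{equation}
If $I=I(A,B)>0$, the real matrix $J=C/\sqrt I$ therefore satisfies
\begin{equation}\label{invol}
J^2=\mathbf 1,\quad\det J=-1,\quad JAJ=A^{-1},\quad JBJ=B^{-1}.
\end{equation}
These relations determine $J$ up to sign, because a $2\times2$ matrix commuting with two non-commuting matrices is scalar. They also show that $BJ$ is an involution with eigenvalues $1$ and $-1$.

Suppose that $\tr A=2\cos\theta$ with $0<\theta<\pi$. We can identify $\R^2$ with $\C$ by a linear map of determinant $\pm1$ so that $A$ becomes multiplication by $e^{i\theta}$. In these \emph{elliptic coordinates}, the squared modulus of a vector $\Phi$ is
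\begin{equation}\label{form}
Q_A(\Phi)=\frac{|\det(\Phi,A\Phi)|}{\sqrt{1-(\tr A)^2/4}},
\end{equation}
and $Bz=\alpha z+\beta\bar z$ with $|\alpha|^2-|\beta|^2=1$. We call $\rho=|\beta/\alpha|\in[0,1)$ the \emph{reflection coefficient}. Since $Cz=2i\beta\bar z\sin\theta$,
\begin{equation}\label{rho}
I=4\sin^2\theta\,\frac{\rho^2}{1-\rho^2}.
\end{equation}
So $I\ge0$ here, with equality exactly when $AB=BA$. If $I>0$, then by \eqref{invol} $J$ is an antilinear involution of $\C$, and hence an isometry.

Given nonempty real words $v,u$, we write from now on
$$
A=M_E(v),\quad B=M_E(u),\quad T(E)=\tr A,\quad I(E)=I(A,B).
$$
Primes refer to the words in \eqref{step}. Let $U_j$ be the Chebyshev polynomials, $U_{d-1}(\cos\theta)=\sin d\theta/\sin\theta$.

\begin{lemma}\label{invariant}
The polynomial $I$ vanishes identically if and only if $vu=uv$. Moreover,
\begin{equation}\label{irec}
I'=U_{d-1}(T/2)^2\,I.
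\end{equation}
In particular, $vu\ne uv$ implies $v'u'\ne u'v'$.
\end{lemma}

\begin{proof}
If $I\equiv0$, then $M_E(vu)=M_E(uv)$ on the nonempty open set $\{|T|<2\}$, and hence for all $E$. The function $E\mapsto M_E(w)$ determines $w$: the ratio of the entries of its first column is $E-w_n+O(1/E)$, so we can read off the last letter and proceed inductively. Thus $vu=uv$. The converse is clear.

The quantity $I(\cdot,\cdot)$ is symmetric and invariant under simultaneous conjugation. It is also unchanged when one argument is multiplied by the other or by its inverse. Since $A^d=U_{d-1}(T/2)A-U_{d-2}(T/2)\mathbf 1$, we get
$$
I'=I(A^{2l}BA^mB,A^{2l}B)=I(A^mB,A^{2l}B)=I(A^mB,A^d)=U_{d-1}(T/2)^2I.\qedhere
$$
\end{proof}

Let $\mathcal P$ be the set of triples $P=(v,u,h)$, where $v,u$ are real words with $vu\ne uv$ and $h\in\Z$. It is a countable disjoint union of open subsets of Euclidean spaces. Let $H_P$ be the operator with potential $v^\infty uv^\infty$, placed so that $u$ ends at site $h$, and let $\mu_P$ be its spectral measure. The step \eqref{step} defines a continuous map $P\mapsto P'=(v',u',h+l|v|)$ of $\mathcal P$ into itself.

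Put $\mathcal B_P=\{E\in\R:|T(E)|<2,\ I(E)\ne0\}$. For $E\in\mathcal B_P$, let $\phi^\pm$ be real solutions of $H_P\phi=E\phi$ whose vectors $\Phi^\pm$ at the right end of $u$ satisfy
$$
BJ\Phi^\pm=\pm\Phi^\pm.
$$
We normalize them by $\phi^\pm(0)^2+\phi^\pm(1)^2=1$. If $v$ and $u$ are palindromes, these are the even and odd solutions. Define
$$
w_P^\pm(E)=\frac1{4\pi Q_A(\Phi^\pm)}\quad\mbox{on }\mathcal B_P,\qquad w_P^\pm=0\quad\mbox{elsewhere},\qquad w_P=w_P^++w_P^-.
$$

\begin{lemma}\label{measure}
{\rm (a)} The essential spectrum of $H_P$ is $\{|T|\le2\}$. Every eigenvalue is simple and satisfies $I=T^2-4>0$. In particular, $T^2\le4+I$ on $\sigma(H_P)$.

{\rm (b)} The continuous part of $\mu_P$ is $w_P(E)\,dE$.
\end{lemma}

\begin{proof}
(a) Both half-lines are periodic with discriminant $T$, which gives the essential spectrum. If $|T|\le2$, no nontrivial solution decays. If $|T|>2$, choose a basis in which
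\begin{equation}\label{hyp}
A=\begin{pmatrix}\tau&0\\0&\tau^{-1}\end{pmatrix},\quad|\tau|<1,\qquad B=\begin{pmatrix}b_{11}&b_{12}\\b_{21}&b_{22}\end{pmatrix}.
\end{equation}
Then $E$ is an eigenvalue exactly when $b_{22}=0$, and it is simple. In that case $I=-(\tau-\tau^{-1})^2b_{12}b_{21}=T^2-4$. On $\{|T|\le2\}$ we have $I\ge0$ by \eqref{rho} and continuity.

(b) The set $\{|T|\le2\}\setminus\mathcal B_P$ is finite, so it suffices to consider $E\in\mathcal B_P$. The two Weyl solutions extend continuously from the upper half-plane to $\mathcal B_P$. The vector $\psi$ of the right one at the right end of $u$ is a non-real eigenvector of $A$. The vector of the left one at the left end of $u$ is the other eigenvector, which we may take to be $J\psi$.

Write $\psi=c_+\Phi^++c_-\Phi^-$, where $c_\pm\ne0$. Then $BJ\psi=c_+\Phi^+-c_-\Phi^-$. With $W=\det(\Phi^+,\Phi^-)$, the diagonal Green function at $n$ thus has the continuous boundary value
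$$
\pm\frac1{2W}\Big(\frac{c_+}{c_-}\phi^+(n)^2-\frac{c_-}{c_+}\phi^-(n)^2\Big).
$$
Scale $\psi$ to be $(1,\pm i)^T$ in real coordinates of determinant $\pm1$ in which $A$ is a rotation. Then $|\det(\psi,\bar\psi)|=2$ and $|\det(\psi,\Phi)|^2=Q_A(\Phi)$ for real $\Phi$. This gives $|W\Im(c_+\bar c_-)|=1$ and $|c_\mp W|^2=Q_A(\Phi^\pm)$. So the imaginary part of the Green function is $\sum_\pm\phi^\pm(n)^2/(2Q_A(\Phi^\pm))$. Divide by $\pi$ and average over $n=0,1$.
\end{proof}

We call the number $\tau$ in \eqref{hyp} the \emph{multiplier} of an eigenvalue. Up to a nonvanishing analytic factor, $b_{22}$ is the Wronskian of the Weyl solutions. Its zeros are therefore simple, since the resolvent has simple poles.

\section{The Renormalization Step}\label{central}

In this section we compare $\mu_{P'}$ with $\mu_P$. Note that $A'$ is conjugate to
\begin{equation}\label{gdef}
G=A^{-l}A'A^l=BA^mBA^{2l}.
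\end{equation}
We begin with the eigenvalues. The next lemma explains the role of $d$: an eigenvalue loses a definite part of its weight if $d=1$, and almost none if $d$ is large.

\begin{lemma}\label{persist}
Let $E_*$ be an eigenvalue of $H_{P_*}$ with multiplier $\tau_*$, and fix $d\ge1$. If $l$ is large and $P$ is close to $P_*$, then $H_{P'}$ has an eigenvalue $E'$, with multiplier $\tau'$, such that as $(l,P)\to(\infty,P_*)$,
$$
E'\to E_*,\qquad\tau'\to-\tau_*^d,\qquad\mu_{P'}(\{E'\})\to\frac{1-\tau_*^{2d}}{1+\tau_*^{2d}}\,\mu_{P_*}(\{E_*\}).
$$
\end{lemma}

\begin{proof}
Near $(E_*,P_*)$ we have $|T|>2$ and $I>0$. Let $e$ be an analytic choice of contracting eigenvector of $A$, and use the basis $(e,Je)$ in \eqref{hyp}. Then $J$ interchanges the coordinates, and $JBJ=B^{-1}$ gives $b_{21}=-b_{12}$.

At $(E_*,P_*)$ we have $BJe=\sigma e$ with $\sigma\in\{1,-1\}$. Nearby, the $\sigma$-eigenvector of $BJ$ is $\Phi=(1,y)^T$, with $y$ analytic and $y(E_*,P_*)=0$. The equation $BJ\Phi=\sigma\Phi$ reads
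$$
b_{12}=\sigma-b_{11}y,\qquad b_{22}=(\sigma+b_{12})y.
$$
Thus $\partial_Ey(E_*,P_*)\ne0$.

We look for an energy at which $G\Phi=\tau'\Phi$. Since $B^{-1}\Phi=\sigma J\Phi$, this means $BA^{2l}\Phi=\sigma\tau'A^{-m}J\Phi$. In terms of $z=y\tau^{-4l}$, it is equivalent to
\begin{equation}\label{zeq}
b_{11}+b_{12}z-\tau^{2d}z(b_{22}z-b_{12})=0,\qquad\tau'=\sigma\tau^d(b_{22}z-b_{12}).
\end{equation}
Fix $Z>|b_{11}(E_*,P_*)|$. For large $l$ and $P$ near $P_*$, there is an interval of energies near $E_*$ on which $|z|\le Z$ and at whose endpoints $z$ equals $Z$ and $-Z$. As $(l,P)\to(\infty,P_*)$, this interval shrinks to $E_*$. On it, the left side of the first equation in \eqref{zeq} is
$$
b_{11}(E_*,P_*)+\sigma(1+\tau_*^{2d})z+o(1).
$$
It therefore has a zero $E'$ in the interval, and the second equation gives $\tau'\to-\tau_*^d$.

Number the copies of $u$ in \eqref{picture} by $\Z$, the underlined one being number $0$. Let $\phi'$ and $\phi$ be the solutions at energy $E'$, for $H_{P'}$ and $H_P$ respectively, with vector $\Phi$ at the right end of the central $u$. Their vector at its left end is $\sigma J\Phi$. Moving two copies of $u$ to the right applies $G$. Moving two copies to the left applies $B^{-1}A^{-m}B^{-1}A^{-2l}=JGJ$. Hence, on copy number $2j$ and the two powers of $v$ adjacent to it, $\phi'$ equals $(\tau')^{|j|}$ times a translate of $\phi$.

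At a distance of $i\le2l$ blocks $v$ from the central $u$, the vector of $\phi$ is $(\tau^i,z\tau^{4l-i})^T$ on the right and $\sigma(z\tau^{4l-i},\tau^i)^T$ on the left. Both are $O(|\tau|^i)$. By dominated convergence, the restrictions of $\phi$ to $v^{2l}uv^{2l}$, $v^muv^{2l}$ and $v^{2l}uv^m$ all converge in $\ell^2$ to the same eigenfunction $\phi_*$ of $H_{P_*}$. The odd-numbered copies of $u$ contribute $O(\tau^{2m})$ to $\|\phi'\|^2$. Thus $\phi'\in\ell^2$ and
$$
\|\phi'\|^2\to\sum_{j\in\Z}\tau_*^{2d|j|}\,\|\phi_*\|^2=\frac{1+\tau_*^{2d}}{1-\tau_*^{2d}}\,\|\phi_*\|^2.
$$
Since $\mu_{P'}(\{E'\})=(\phi'(0)^2+\phi'(1)^2)/(2\|\phi'\|^2)$ and $\phi'\to\phi_*$ pointwise, the lemma follows.
\end{proof}

We turn to the bands. For $E\in\mathcal B_P$ and $s,t\in\R/2\pi\Z$, define in elliptic coordinates
$$
G(s,t)=Be^{it}Be^{is},\qquad
X^\pm(s,t)=\begin{cases}Q_A(\Phi^\pm)/Q_{G(s,t)}(\Phi^\pm)&\mbox{if }|\tr G(s,t)|<2,\\0&\mbox{otherwise.}\end{cases}
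$$
As a real matrix, $e^{is}=\cos s+\sin s\,(A-\cos\theta)/\sin\theta$. So $G(s,t)$ depends continuously on $(E,P,s,t)$.

The matrices $A'$ and $B'$ are palindromic products of $A$ and $B$. Hence $J$ satisfies \eqref{invol} for them as well, and $B'J=A^l(BJ)A^{-l}$ has eigenvectors $A^l\Phi^\pm$. Suppose $l$ is so large that $u'$ covers the sites $0$ and $1$. By \eqref{irec} and \eqref{gdef}, we then have, up to interchanging the two labels,
\begin{equation}\label{wrec}
w_{P'}^\pm(E)=w_P^\pm(E)\,X^\pm(2l\theta,2l\theta-d\theta)\qquad\mbox{if }E\in\mathcal B_P,\ \sin d\theta\ne0.
\end{equation}

Let $\langle\cdot\rangle$ denote the average over $(s,t)$. For $\eta\ge0$, put
$$
\Psi_\eta(w)=\frac w{1+\eta w}.
$$

\begin{lemma}\label{average}
Let $X$ be $X^+$ or $X^-$.

{\rm (a)} $X$ is jointly continuous in $(E,P,s,t)$ on the set where $E\in\mathcal B_P$ and $\sin(s-t)\ne0$.

{\rm (b)} $\langle X\rangle$ is a continuous function of $\rho$ alone, and $\rho/2\le1-\langle X\rangle\le2\rho$.

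{\rm (c)} There is an absolute constant $C_0$ with $\langle\Psi_\eta(wX)\rangle\ge\Psi_\eta(w)-C_0\rho w$ for all $w,\eta\ge0$.
\end{lemma}

\begin{proof}
Write $\Phi$ for the relevant vector $\Phi^\pm$ and $G=G(s,t)$. Recall that $B^{-1}\Phi=\pm J\Phi$.

(a) By \eqref{form}, a discontinuity can occur only where $\det(\Phi,G\Phi)=0$ and $|\tr G|\le2$. Then $G\Phi=\pm\Phi$, so $Be^{is}\Phi=\sigma e^{-it}J\Phi$ with $\sigma\in\{1,-1\}$. Applying $JB^{-1}=BJ$ to this identity gives $Be^{it}\Phi=\sigma e^{-is}J\Phi$. Thus $B$ agrees with multiplication by the complex number $\sigma e^{-i(s+t)}(J\Phi)/\Phi$ on the vectors $e^{is}\Phi$ and $e^{it}\Phi$. If $\sin(s-t)\ne0$, these vectors span $\C$ over $\R$. Then $B$ commutes with $A$, contrary to $I\ne0$.

(b) After scaling $\Phi$ and rotating the coordinates, we may assume that $\Phi=1\in\C$. Fix $t$. There are $r>0$ and $\nu\in\R$, independent of $s$, such that
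$$
G^{-1}=\begin{pmatrix}\cos\vartheta&-\sin\vartheta\\\sin\vartheta&\cos\vartheta\end{pmatrix}\begin{pmatrix}r&2\nu\\0&r^{-1}\end{pmatrix},\qquad\vartheta=\mathrm{const}-s.
$$
Put $\kappa=(r+r^{-1})/2$, $c=|r-r^{-1}|/2$ and $x=\cot\vartheta$. Then $\tr G=2(\kappa\cos\vartheta+\nu\sin\vartheta)$ and $|\det(\Phi,G\Phi)|=r|\sin\vartheta|$. Therefore
\begin{equation}\label{xformula}
r^2X^2=\big(1+x^2-(\kappa x+\nu)^2\big)_+=\big(1-\nu^2-2\kappa\nu x-c^2x^2\big)_+.
\end{equation}
Averaging over $s$ means integrating against $dx/(\pi(1+x^2))$.

Suppose $r\ne1$. The quadratic in \eqref{xformula} has two real zeros. Let $F(z)$ be the branch of $\sqrt{(\kappa z+\nu)^2-1-z^2}$ on the upper half-plane which is asymptotic to $cz$. Then $\Im F>0$, the function $F(z)-cz$ is bounded, and $\Im F(x+i0)=rX$. Since $F(i)=\nu+i\kappa$, Poisson's formula gives
$$
\frac1{2\pi}\int_0^{2\pi}X\,ds=\frac{\kappa-c}r=\min\{1,r^{-2}\}.
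$$
Now $r=|B^{-1}e^{-it}B^{-1}\Phi|$, and $B^{-1}\Phi=\pm J\Phi$ is a unit vector. As $B^{-1}z=\bar\alpha z-\beta\bar z$, there is $t_0$ with
$$
r^{-2}=\frac{1-\rho^2}{|1-\rho e^{i(2t+t_0)}|^2}.
$$
This is a Poisson kernel, and it equals $1$ for only finitely many $t$. So $1-\langle X\rangle=\langle(1-r^{-2})_+\rangle$ is a continuous function of $\rho$. It is at most $1-\frac{1-\rho}{1+\rho}\le2\rho$. Since $\langle r^{-2}\rangle=1$, we also have
$$
1-\langle X\rangle=\tfrac12\langle|r^{-2}-1|\rangle\ge\tfrac12\langle(r^{-2}-1)\cos(2t+t_0)\rangle=\tfrac12\rho.
$$

(c) We first show that, with absolute implied constants,
\begin{equation}\label{hellinger}
\Big\langle\frac{(X-1)^2}{X+1}\Big\rangle=O(\rho).
\end{equation}
The integrand is at most $\min\{(X-1)^2,X+1\}$. As $\langle X\rangle\le1$, we may assume $\rho\le1/2$. Then $\|G^{-1}\|\le\|B\|^2=1+O(\rho)$ in elliptic coordinates. Comparing with the Hilbert--Schmidt norm gives $4c^2+4\nu^2=(\|G^{-1}\|-\|G^{-1}\|^{-1})^2$. Hence $c$, $\nu$ and $r-1$ are $O(\rho)$.

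For $|x|\le1/\rho$, \eqref{xformula} gives $|X-1|\le|X^2-1|=O(\rho(1+|x|))$. For $|x|>1/\rho$, it gives $X+1=O(\sqrt{\rho|x|})$. Each region contributes $O(\rho)$ to the integral against $dx/(1+x^2)$, and \eqref{hellinger} follows.

With $y=\eta w$, a direct computation shows that
$$
\Psi_\eta(w)+\frac{w(X-1)}{(1+y)^2}-\Psi_\eta(wX)=\frac{wy(X-1)^2}{(1+y)^2(1+yX)}\le w\,\frac{(X-1)^2}{X+1}.
$$
The last step uses $y(1+X)\le(1+y)(1+yX)$. Now average, and apply (b) and \eqref{hellinger}.
\end{proof}

For a measure $\mu$, let $\pp_N(\mu)$ be the supremum of $\mu(F)$ over sets $F$ with at most $N$ points. Let $\pp(\mu)=\sup_N\pp_N(\mu)$ be the total mass of the atoms. Define
$$
R(P)=\int_{\mathcal B_P}\rho\,w_P\,dE,\qquad L_\eta(P)=\sum_\pm\int\Psi_\eta(w_P^\pm)\,dE.
$$
By Lemma~\ref{measure},
\begin{equation}\label{total}
L_0(P)=1-\pp(\mu_P).
\end{equation}
For $\eta>0$, the quantity $L_\eta$ discounts weight that sits where the density is large. The following proposition is our central estimate. Its point is that the same number $R(P)$ appears in (ii) and in (iii).

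\begin{prop}\label{key}
Let $\mathcal K\subset\mathcal P$ be compact and $\varepsilon>0$. For every sufficiently large $d$ there is $l(d)$ such that, for all $l\ge l(d)$ and $P\in\mathcal K$,
\begin{itemize}
\item[(i)] $\pp_N(\mu_{P'})\ge\pp_N(\mu_P)-\varepsilon$ for all $N$,
\item[(ii)] $\pp(\mu_{P'})\ge\pp(\mu_P)+\frac12R(P)-\varepsilon$,
\item[(iii)] $L_\eta(P')\ge L_\eta(P)-C_0R(P)-\varepsilon$ for all $\eta\in[0,1]$.
\end{itemize}
\end{prop}

\begin{proof}
By compactness, it suffices to prove the assertion on some neighborhood of a given $P_*$, with $5\varepsilon$ in place of $\varepsilon$.

Choose a finite union $K\subset\mathcal B_{P_*}$ of compact intervals, a continuous function $\chi:\R\to[0,1]$ supported in $K$, and finitely many eigenvalues $E_j$ of $H_{P_*}$, such that
\begin{equation}\label{most}
\int\chi\,w_P\,dE+\sum_j\mu_P(\{E_j\})>1-\varepsilon
\end{equation}
for $P=P_*$. The $E_j$ are simple and isolated. So they, their multipliers and their weights continue as continuous functions of $P$. Fix a compact neighborhood $\mathcal N$ of $P_*$ on which they remain distinct, $K\subset\mathcal B_P$, and \eqref{most} holds.

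\smallskip
\noindent\emph{Old eigenvalues.} The multipliers of the $E_j$ are bounded away from $\pm1$ on $\mathcal N$. We apply Lemma~\ref{persist} at each point of $\mathcal N$ and use compactness. For large $d$, then large $l$, and all $P\in\mathcal N$, we find distinct eigenvalues $E_j'\notin K$ of $H_{P'}$ with $\mu_{P'}(\{E_j'\})\ge(1-\varepsilon)\mu_P(\{E_j\})$. By \eqref{most}, the remaining atoms of $\mu_P$ have total mass less than $\varepsilon$. This proves (i) with $2\varepsilon$, and it shows that
\begin{equation}\label{old}
\pp(\mu_{P'}|_{\R\setminus K})\ge\pp(\mu_P)-2\varepsilon.
\end{equation}

\smallskip
\noindent\emph{Equidistribution.} The discriminant of a periodic operator has nonzero derivative where $|T|<2$. Thus $\partial_E\theta\ne0$ on $K\times\mathcal N$. Let $F(E,s)$ be continuous on $K\times\R/2\pi\Z$, and let it also depend continuously on $(P,\eta)\in\mathcal N\times[0,1]$. Then
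$$
\int_KF(E,n\theta)\,dE\to\int_K\int_0^{2\pi}F(E,s)\,\frac{ds}{2\pi}\,dE\qquad(n\to\infty)
$$
uniformly in $(P,\eta)$. Indeed, by the Stone--Weierstrass theorem it is enough to treat $F=f(E)e^{ijs}$ with $f$ a polynomial, and for $j\ne0$ we integrate by parts. Using this first with $n=2l$ and then with $n=d$, we obtain for continuous $F(E,s,t)$
\begin{equation}\label{equi}
\lim_{d\to\infty}\lim_{l\to\infty}\int_KF(E,2l\theta,2l\theta-d\theta)\,dE=\int_K\langle F(E,\cdot,\cdot)\rangle\,dE.
\end{equation}
Both limits are uniform in $(P,\eta)$.

By Lemma~\ref{average}(a),(b) and Dini's theorem, there is a continuous function $\zeta:\R/2\pi\Z\to[0,1]$, vanishing near $0$ and $\pi$, such that
\begin{equation}\label{cutoff}
\big\langle(1-\zeta(s-t))(1+X^\pm)\big\rangle<\varepsilon\quad\mbox{on }K\times\mathcal N.
\end{equation}
The functions $\zeta(s-t)X^\pm(s,t)$ are continuous, so \eqref{equi} applies to them. Put $\chi_d(E)=\chi(E)\zeta(d\theta(E))$, extended by zero outside $K$.

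\smallskip
\noindent\emph{New eigenvalues.} The potentials of $P$ and $P'$ agree on intervals which exhaust $\Z$ as $l\to\infty$. Hence $\mu_P$ and $\mu_{P'}$ have the same moments up to an order tending to infinity, and their supports are uniformly bounded. For fixed $d$, the functions $\chi_d$, $P\in\mathcal N$, form a compact family. It follows that $\int\chi_d\,d\mu_{P'}\to\int\chi_dw_P\,dE$ uniformly on $\mathcal N$. By Lemma~\ref{measure}(b),
$$
\pp(\mu_{P'}|_K)\ge\int\chi_d\,d\mu_{P'}-\int\chi_d\,w_{P'}\,dE.
$$
Let $l\to\infty$ and then $d\to\infty$. By \eqref{wrec} and \eqref{equi}, the right side tends uniformly to
$$
\sum_\pm\int\chi\,w_P^\pm\,\big\langle\zeta(s-t)(1-X^\pm)\big\rangle\,dE\ \ge\ \frac12\int\chi\rho\,w_P\,dE-\varepsilon\ \ge\ \frac12R(P)-2\varepsilon.
$$
Here we used \eqref{cutoff}, Lemma~\ref{average}(b) and \eqref{most}. Together with \eqref{old}, this gives (ii) with $5\varepsilon$.

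\smallskip
\noindent\emph{The density.} We have $L_\eta(P')\ge\sum_\pm\int\chi_d\Psi_\eta(w_{P'}^\pm)\,dE$. In the same iterated limit, the right side tends uniformly in $(P,\eta)$ to
$$
\sum_\pm\int\chi\,\big\langle\zeta(s-t)\Psi_\eta(w_P^\pm X^\pm)\big\rangle\,dE.
$$
Since $\Psi_\eta(w)\le w$, removing $\zeta$ changes this by at most $\varepsilon$, by \eqref{cutoff}. Lemma~\ref{average}(c) and \eqref{most} now bound it below by $L_\eta(P)-C_0R(P)-2\varepsilon$. This gives (iii) with $3\varepsilon$.
\end{proof}

\section{Pure Point Spectrum}\label{point}

In this section we prove Theorem~\ref{main}. If probability measures $\mu_k$ on a fixed compact interval converge weakly to $\mu$, then
\begin{equation}\label{usc}
\pp_N(\mu)\ge\limsup_{k\to\infty}\pp_N(\mu_k).
\end{equation}
To see this, pass to a subsequence which realizes the upper limit and along which nearly optimal $N$-tuples converge. Every closed neighborhood of the limiting tuple then has at least the required $\mu$-measure.

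\begin{proof}[Proof of Theorem~\ref{main}]
Identify a real aperiodic substitution $S$ with the triple $P_0(S)=(S(0),S(1),0)\in\mathcal P$. The set of these triples is an increasing union of compact sets $\mathcal C_k$. Put $\varepsilon_k=2^{-k}$.

Suppose $(d_j,l_j)$ has been chosen for $j<k$. Applying these $k$ steps to $P_0(S)$ gives a triple $P_k(S)$ with words $S(v_k)$ and $S(u_k)$. It depends continuously on $S$. Choose $d_k$, and then $l_k$, so large that the conclusions of Proposition~\ref{key} hold for $\mathcal K=P_k(\mathcal C_k)$ and $\varepsilon=\varepsilon_k$, and that \eqref{slow} holds. This defines $\omega$. By Proposition~\ref{comb}, it is uniformly recurrent and satisfies \eqref{compl}.

Fix $S$, and write $P_k=P_k(S)$ and $\mu_k=\mu_{P_k}$. The potentials converge pointwise to $S(\omega)$, so $\mu_k$ converges weakly to the spectral measure $\mu$ of $H_{S(\omega)}$. Below, $k$ is so large that $S\in\mathcal C_k$. Since $\pp(\mu_k)\le1$, summing (ii) gives
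\begin{equation}\label{summable}
\sum_kR(P_k)<\infty.
\end{equation}

Fix $\eta\in(0,1]$. The measure $\sum_\pm\Psi_\eta(w_{P_j}^\pm)\,dE$ is bounded above by $\mu_j$ and also by $2\eta^{-1}dE$. So every weak limit point of these measures, as $j\to\infty$, is absolutely continuous and bounded above by $\mu$. By Propositions~\ref{comb}(a) and~\ref{remling}, it is zero. Hence $L_\eta(P_j)\to0$. Summing (iii) over $j\ge k$, we obtain
$$
L_\eta(P_k)\le\sum_{j\ge k}\big(C_0R(P_j)+\varepsilon_j\big).
$$
The right side does not depend on $\eta$. Let $\eta\downarrow0$, and then $k\to\infty$. By \eqref{total} and \eqref{summable}, we find $\pp(\mu_k)\to1$.

Finally, (i) and \eqref{usc} give $\pp_N(\mu)\ge\pp_N(\mu_k)-\sum_{j\ge k}\varepsilon_j$. Let $N\to\infty$, and then $k\to\infty$. We conclude that $\pp(\mu)=1$.
\end{proof}

\section{Mixed Spectral Type}\label{mixed}

In this section we prove Theorem~\ref{mix}. We take $d_k=1$ for most $k$. The remaining steps are frequent enough to preserve one eigenvalue, but too rare to allow any eigenvalue in $[-2,2]$.

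\begin{proof}[Proof of Theorem~\ref{mix}]
Let $P_0=(0,\lambda,0)$, and denote by $P_k$, $T_k$, $I_k$, $\mu_k$ the objects obtained after $k$ steps. We have $T_0=E$ and $I_0=\lambda^2$. The single impurity operator $H_{P_0}$ has an eigenvalue $E_0$; let $\tau_0$ be its multiplier. Choose $d_0$ so large that
$$
\tau_0^{2d_0}<\frac1{2x},\qquad\mbox{where }x=3+\lambda^2d_0^2.
$$
Let $(D_k)_{k\ge1}$ be the nondecreasing sequence which takes the value $2^j$ exactly $\lceil x^{2^j}\rceil$ times, for $j=0,1,\dots$. Put $d_k=D_{k+1}/D_k\in\{1,2\}$ for $k\ge1$. Then
\begin{equation}\label{series}
\sum_kx^{-D_k}=\infty,\qquad\sum_k(2x)^{-D_k}<\infty.
\end{equation}
Let $H=H_{\lambda\omega}$, with spectral measure $\mu$. We choose the $l_k$ successively, so large that \eqref{slow} and the following conditions hold, whatever the later choices are.

\begin{itemize}
\item[(a)] $H_{P_{k+1}}$ has an eigenvalue $E_{k+1}$, with multiplier $\tau_{k+1}$, such that
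$$
\tau_{k+1}^2<(2x)^{-D_{k+1}},\qquad\mu_{k+1}(\{E_{k+1}\})\ge\big(1-2(2x)^{-D_{k+1}}\big)\mu_k(\{E_k\}).
$$
\item[(b)] $T_k^2\le5+|I_k|$ on $\sigma(H)$.
\item[(c)] $\mu([-2,2])>0$.
\end{itemize}

Condition (a) can be met by Lemma~\ref{persist}, since $\tau_k^{2d_k}<(2x)^{-D_{k+1}}$ by induction. For (b), note that every factor of $\omega$ of length $l_k$ occurs in $\omega_k$. Restrict an approximate eigenvector of $H$ to an interval of length $l_k$, and average the squared error over the position of the interval. This shows that $\sigma(H)$ lies within $O(l_k^{-1/2})$ of $\sigma(H_{P_k})$. So (b) follows from Lemma~\ref{measure}(a) when $l_k$ is large. Condition (c) holds when $l_0$ is large, because $\mu_0((-2,2))>0$ and $\mu$ shares more and more moments with $\mu_0$.

By (a), \eqref{series} and \eqref{usc}, we have $\pp_1(\mu)>0$. Thus $H$ has an eigenvalue.

Now let $E\in\sigma(H)\cap[-2,2]$. By \eqref{irec}, $3+|I_1|\le x$. For $k\ge1$, we have $I_{k+1}=I_k$ if $d_k=1$. If $d_k=2$, then $I_{k+1}=T_k^2I_k$, and (b) gives $3+|I_{k+1}|\le(3+|I_k|)^2$. Hence $3+|I_k|\le x^{D_k}$ and
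$$
1+T_k^2\le2x^{D_k}\qquad(k\ge1).
$$
We finish with the two-block argument, as in \cite{dkl}. Let $q=|v_k|$, $k\ge1$. By \eqref{picture} and $l_k\ge3$, the sequence $\omega$ is $q$-periodic on $[1,3q]$, and its period is a cyclic permutation of $v_k$. By the Cayley--Hamilton theorem, every real solution satisfies
$$
\phi(j)=T_k\phi(j+q)-\phi(j+2q),\qquad1\le j\le q.
$$
The Cauchy--Schwarz inequality then gives
$$
\sum_{j=1}^{3q}\phi(j)^2\ge\Big(1+\frac1{1+T_k^2}\Big)\sum_{j=1}^q\phi(j)^2.
$$
Since $|v_{k+1}|\ge3|v_k|$, the divergent series in \eqref{series} shows that no nontrivial solution is square summable. So $\mu$ has no atoms in $[-2,2]$. By (c) and Proposition~\ref{remling}, its singular continuous part is nonzero.
\end{proof}

\section{Absence of Point Spectrum}\label{absence}

In this section we prove Theorem~\ref{five}. The proof in \cite{dl} rests on trace bounds that come from the conservation of $I$. As \eqref{irec} shows, this conservation is lost beyond the quasi-Sturmian case. We use a criterion that needs no trace bound.

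Call $\xi\in\{0,1\}^\Z$ \emph{symmetric} if there is $c\in\Z$ with $\xi(n)=\xi(c-n)$ for all $n$. A \emph{good square} at a given cut is an occurrence $w|w$ centered at that cut, where $w$ is a nonempty product of two, possibly empty, palindromes.

\begin{lemma}\label{criterion}
Suppose that $\xi$ is not symmetric and has arbitrarily long good squares at some fixed cut. Then $H_{S(\xi)}$ has no eigenvalues, for every real substitution $S$.
\end{lemma}

\begin{proof}
Write the squares as $w|w=xy|xy$, with palindromes $x,y$. All limits below are taken as $|w|\to\infty$. If $|x|$ stayed bounded along a subsequence, the palindromes $yxy$ would make $\xi$ symmetric. The same applies to $|y|$ and $xyx$. So $|x|,|y|\to\infty$.

Suppose there is a real eigenfunction with energy $E$, and let $e$ be its vector at the image of the cut. We may assume $\|e\|=1$. Write $M(z)=M_E(S(z))$. The vectors $M(w)^{\pm1}e$, $M(x)e$ and $M(y)^{-1}e$ all tend to zero. From $M(w)+M(w)^{-1}=(\tr M(w))\mathbf 1$, we get
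\begin{equation}\label{small}
\tr M(w)\to0.
\end{equation}
Let $A=M(0)$, $B=M(1)$, $C=AB-BA$ and $I=I(A,B)$.

If $I=0$, then $A$ and $B$ have a common complex eigenline. Indeed, either they commute, or by \eqref{commut} they preserve the line $\ker C$. By \eqref{small}, this eigenline is not real. Thus $A$ and $B$ are simultaneously conjugate to rotations, and no solution decays. This is a contradiction.

If $I\ne0$, put $J=C/\sqrt{|I|}$ and $\sigma=I/|I|$. By \eqref{commut}, $JM(z)=M(z)^{-1}J$ for every palindrome $z$. So the matrices
$$
K_1=JM(x),\qquad K_2=JM(y)^{-1}=M(y)J
$$
have square $\sigma\mathbf 1$ and determinant $-\sigma$, and hence trace zero. In an orthonormal basis starting with $e$, write
$$
K_i=\begin{pmatrix}a_i&b_i\\c_i&-a_i\end{pmatrix},\qquad a_i^2+b_ic_i=\sigma.
$$
Since $K_ie\to0$, we have $a_i\to0$. Now
$$
\sigma\tr M(w)=\tr(K_2K_1)=2a_1a_2+b_1c_2+b_2c_1,
$$
and the product of the last two terms tends to $1$. Hence $\liminf|\tr M(w)|\ge2$, contradicting \eqref{small}.
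\end{proof}

The combinatorial input is the following structure theorem. The $S_k$ below are the substitutions $\tau_{m_k,n_k,r_k}$ of \cite[Section~3]{cp}.

\begin{prop}[Creutz--Pavlov]\label{structure}
Let $\Omega$ be as in Theorem~\ref{five}. There are a substitution $S_*$ from $\{0,1\}$ to words over $\mathcal A$, and substitutions
\begin{equation}\label{sk}
S_k(0)=0^{a_k}\pi_k,\qquad S_k(1)=0^{b_k}\pi_k\qquad(k\ge0),
\end{equation}
where $0\le a_k<b_k$ and either $\pi_k=1$ or $\pi_k=10^{c_k}1$ with $0\le c_k<a_k$, with the following property. For every $k$, each element of $\Omega$ is a concatenation of the words $S_*S_0\cdots S_k(0)$ and $S_*S_0\cdots S_k(1)$.
\end{prop}

Given such $S_k$, call $\xi\in\{0,1\}^\Z$ \emph{admissible} if there are binary sequences $\xi^{(k)}$ such that $\xi^{(0)}=\xi$ and each $\xi^{(k)}$ is a shift of $S_k(\xi^{(k+1)})$. The next lemma is proved in the appendix.

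\begin{lemma}\label{count}
Up to shifts, at most three admissible sequences are symmetric. Up to shifts, at most two admissible sequences fail to have arbitrarily long good squares at the cut between sites $0$ and $1$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{five}]
By Proposition~\ref{structure} and a diagonal argument, every $\omega\in\Omega$ is a shift of $S_*(\xi)$ for some admissible $\xi$. Let $\Omega_0$ consist of the elements that arise from the at most five orbits in Lemma~\ref{count}. For $\omega\notin\Omega_0$, Lemma~\ref{criterion} with $S=f\circ S_*$ excludes eigenvalues. Proposition~\ref{remling} excludes absolutely continuous spectrum.
\end{proof}

\section{Appendix: Factors, Palindromes and Squares}

\begin{proof}[Proof of Proposition~\ref{comb}]
(a) For every $k$, the sequence $\omega$ is a concatenation of $u_{k+1}$ and $v_{k+1}$, and both words contain $u_k$. Every factor of $\omega$ lies in some $u_k$. So $\omega$ and $S(\omega)$ are uniformly recurrent.

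Suppose $V=S(\omega)$ has period $q$. Choose $k$ with $q'=|S(v_k)|\ge q$. As $S(v_k)^2$ is a factor, $V(n+q')=V(n)$ holds for $q$ consecutive $n$, and hence for all $n$. So the factor $S(v_ku_kv_k)$ has period $q'$. This means that $S(v_k)$ and $S(u_k)$ commute, contrary to Lemma~\ref{invariant}. Similarly, no $\omega_k$ is periodic, since it would then have period $|v_k|$.

(b) The lower bound follows from (a). For the upper bound, consider $\omega_{k+1}$ in the form \eqref{picture}. Let $c=2m_k|v_k|+|u_k|$ be the length of its central word $v_k^{m_k}u_kv_k^{m_k}$. The half-line that begins with this word and the half-line that ends with it both occur in the periodic repetition of $v_{k+1}$. Together they contribute at most $|v_{k+1}|$ factors of length $n$. For $n>c$, exactly $n-c-1$ intervals of length $n$ lie in neither half-line. Therefore
\begin{equation}\label{excess}
p_{\omega_{k+1}}(n)\le n+|v_{k+1}|-c=n+d_k|v_k|+|u_k|
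\end{equation}
for large $n$. As $p_{\omega_{k+1}}(n)-n$ is nondecreasing, \eqref{excess} holds for all $n$.

The sequence $\omega$ consists of copies of $u_k$ separated by at least $m_k$ copies of $v_k$. Hence $p_\omega(n)=p_{\omega_k}(n)$ for $n\le m_k|v_k|$. For $n\le m_0$, this gives $p_\omega(n)=n+1$. For $m_k|v_k|<n\le m_{k+1}|v_{k+1}|$, we get $p_\omega(n)\le n+g(n)$ from \eqref{excess} and \eqref{slow}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{count}]
\emph{Symmetric sequences.} Suppose $\xi^{(k)}$ is invariant under a reflection. The number of zeros between consecutive ones in $\xi^{(k)}$ is $a_k$, $b_k$ or $c_k$, and these values are distinct. So the reflection permutes the copies of $\pi_k$ in the decomposition given by \eqref{sk}, and it preserves the lengths of the gaps between them. It thus induces a reflection of $\xi^{(k+1)}$. If $z$ is a central palindrome of $\xi^{(k+1)}$, then $\pi_kS_k(z)$ is a longer central palindrome of $\xi^{(k)}$.

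At level $k$, either the empty word, $0$ or $1$ is central. Hence one of three specific words, each of length at least $k$, is central in $\xi$. Among four symmetric admissible sequences, two therefore share arbitrarily long central words, and so they agree up to a shift.

\smallskip
\noindent\emph{Sources of good squares.} Two words are \emph{conjugate} if one is a cyclic permutation of the other. A word $z$ is a product of two palindromes if and only if it is conjugate to its reversal $z^R$. This property passes to conjugates. It also passes to $S_k(z)$, because the identity $\pi_kS_k(z^R)=S_k(z)^R\pi_k$ shows that $S_k(z^R)$ is conjugate to $S_k(z)^R$.

Let $\Theta_k=S_0\cdots S_{k-1}$. The sequence $\xi^{(k)}$ partitions $\xi$ into \emph{$k$-blocks} $\Theta_k(0)$ and $\Theta_k(1)$, whose lengths tend to infinity with $k$. We label the cuts of $\xi$ by integers and call those between $k$-blocks \emph{$k$-cuts}. Let $s_0$ and $p_0$ be the empty word, and put
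$$
s_{k+1}=s_k\,\Theta_k(0^{a_k}\pi_k),\qquad p_{k+1}=\Theta_k(0^{a_k})\,p_k.
$$
By induction, every $k$-cut is preceded by $s_k$ and followed by $p_k$.

Let $t$ be the cut between sites $0$ and $1$. Say that a $k$-cut $x$ \emph{sees} $t$ if $x-|s_k|\le t\le x+|p_k|$. In each of the following two situations there is a good square at $t$ whose root is at least as long as a $k$-block.
\begin{itemize}
\item[(A)] Two $k$-cuts see $t$. Then two consecutive ones $x<x'$ do. The sequence $\xi$ has period $q=x'-x$ between $x-|s_k|$ and $x'+|p_k|$, and this range contains $[t-q,t+q]$. The root is conjugate to a $k$-block.
\item[(B)] A $k$-cut $x$ sees $t$, and $\xi^{(k)}$ has a good square $z|z$ at $x$. Then $\xi$ has period $q=|\Theta_k(z)|$ between $x-q-|s_k|$ and $x+q+|p_k|$. This range contains $[t-q,t+q]$, and the root is conjugate to $\Theta_k(z)$.
\end{itemize}

\smallskip
\noindent\emph{The exceptional sequences.} Suppose that the good squares at $t$ have bounded length. Then there is $k_0\ge1$ such that neither (A) nor (B) occurs for $k\ge k_0$.

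We claim that for $k\ge k_0$, some $(k+1)$-cut sees $t$. Otherwise, consider the $(k+1)$-block $\Theta_k(0^j\pi_k)$ containing $t$. By the definition of $s_{k+1}$ and $p_{k+1}$, the cut $t$ lies inside the run $\Theta_k(0^j)$, and neither end of the run sees $t$ as a $k$-cut. Since $|s_k|\ge|\Theta_k(0)|$, some $k$-cut of the run does see $t$. It is then of the form $0|0$, and (B) occurs. This proves the claim.

So for $k>k_0$, exactly one $k$-cut $x_k$ sees $t$. Since (B) fails, its type in $\xi^{(k)}$ is $0|1$ or $1|0$. Suppose $x_{k+1}$ has type $0|1$. Dropping the index $k$ from $a,b,c,\pi$, we see that $\xi^{(k)}$ reads
$$
0^a\pi\,|\,0^b\pi
$$
around $x_{k+1}$. We locate $x_k$ by elimination.
\begin{itemize}
\item The preceding $(k+1)$-cut does not see $t$. So $t$ lies more than $|p_k|$ to the right of the left end of the first $\pi$, and $x_k$ lies strictly to the right of that end.
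\item Let $y=x_{k+1}+|\Theta_k(0^a)|$. Then $t\le y+|p_k|$. If $x_k>y$, then $y$ would also see $t$. Hence $x_k\le y$.
\item The $k$-cuts in $(x_{k+1},y]$ have type $0|0$, because $b>a$.
\item If $\pi=10^c1$, each cut inside it is the center of one of the good squares $0|0$, $0^c1|0^c1$, $10^c|10^c$, because $c<a$.
\end{itemize}
Thus $x_k=x_{k+1}$, and it has type $1|0$. If instead $x_{k+1}$ has type $1|0$, then $\xi^{(k)}$ reads $0^b\pi\,|\,0^a\pi$. The mirror image of the argument, using the following $(k+1)$-cut, shows that $x_k$ is the left end of the first $\pi$ and has type $0|1$.

So the types alternate, and $x_{k+1}-x_k$ is determined by $k$ and the type. Among three exceptional sequences, two have the same type at all large levels. Shift one of them so that their cuts $x_k$ coincide for one large $k$, and hence for all larger $k$. They then agree on the two $k$-blocks adjacent to $x_k$, extended by $s_k$ on the left and by $p_k$ on the right. This range extends at least the length of the shorter $k$-block to each side of the cut $t$ of the unshifted sequence. Letting $k\to\infty$, we see that the two sequences coincide.
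\end{proof}

\begin{thebibliography}{99}

\bibitem{bist} J.~Bellissard, B.~Iochum, E.~Scoppola, D.~Testard, Spectral properties of one-dimensional quasi-crystals, \textit{Commun. Math. Phys.} \textbf{125} (1989), 527--543.

\bibitem{ckm} R.~Carmona, A.~Klein, F.~Martinelli, Anderson localization for Bernoulli and other singular potentials, \textit{Commun. Math. Phys.} \textbf{108} (1987), 41--66.

\bibitem{cp} D.~Creutz, R.~Pavlov, On minimal subshifts of linear word complexity with slope less than $3/2$, arXiv:2308.14901.

\bibitem{d} D.~Damanik, Strictly ergodic subshifts and associated operators, \textit{Proc. Sympos. Pure Math.} \textbf{76}, Part 2, Amer. Math. Soc., 2007; arXiv:math/0509197.

\bibitem{dgr} D.~Damanik, J.-M.~Ghez, L.~Raymond, A palindromic half-line criterion for absence of eigenvalues and applications to substitution Hamiltonians, \textit{Ann. Henri Poincar\'e} \textbf{2} (2001), 927--939.

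\bibitem{dkl} D.~Damanik, R.~Killip, D.~Lenz, Uniform spectral properties of one-dimensional quasicrystals, III. $\alpha$-continuity, \textit{Commun. Math. Phys.} \textbf{212} (2000), 191--204.

\bibitem{dl} D.~Damanik, D.~Lenz, Uniform spectral properties of one-dimensional quasicrystals, IV. Quasi-Sturmian potentials, \textit{J. Anal. Math.} \textbf{90} (2003), 115--139; arXiv:math-ph/0105034.

\bibitem{eg} B.~Eichinger, P.~Gohlke, Spectral properties of Schr\"odinger operators associated to almost minimal substitution systems, arXiv:2002.04552.

\bibitem{go} W.~Goldman, Trace coordinates on Fricke spaces of some simple hyperbolic surfaces, in \textit{Handbook of Teichm\"uller Theory, Vol.~II}, Eur. Math. Soc., 2009.

\bibitem{g} A.~Gordon, On the point spectrum of the one-dimensional Schr\"odinger operator, \textit{Uspekhi Mat. Nauk} \textbf{31} (1976), no.~4, 257--258.

\bibitem{hp} L.~Hetzel, R.~Pavlov, Periodic structure and Schr\"odinger operators for codings of circle rotations, arXiv:2609.00301.

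\bibitem{hks} A.~Hof, O.~Knill, B.~Simon, Singular continuous spectrum for palindromic Schr\"odinger operators, \textit{Commun. Math. Phys.} \textbf{174} (1995), 149--159.

\bibitem{k} S.~Kotani, Jacobi matrices with random potentials taking finitely many values, \textit{Rev. Math. Phys.} \textbf{1} (1989), 129--133.

\bibitem{l} W.~Liu, A doubled Gordon threshold for palindromic quasiperiodic Schr\"odinger operators, arXiv:2607.24188.

\bibitem{p} D.~B.~Pearson, Singular continuous measures in scattering theory, \textit{Commun. Math. Phys.} \textbf{60} (1978), 13--36.

\bibitem{r} C.~Remling, The absolutely continuous spectrum of Jacobi matrices, \textit{Ann. of Math.} \textbf{174} (2011), 125--171.

\end{thebibliography}

\end{document}
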